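\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\chara}{char}
\DeclareMathOperator{\height}{height}
\newcommand{\PP}{\mathbb P}
\newcommand{\MB}{\mathcal B}
\newcommand{\MC}{\mathcal C}
\newcommand{\MO}{\mathcal O}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Linear syzygies of toric ideals of $0/1$-polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all toric ideals of $0/1$-polytopes which satisfy the Green--Lazarsfeld property $N_3$. In characteristic different from $3$ they are exactly the join-meet ideals of rooted forests. We also show, in any characteristic, that a multigraded prime ideal whose variables have distinct $0/1$-degrees has a linear resolution as soon as it satisfies $N_4$, and we list these ideals.
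\end{abstract}

\maketitle

\section*{Introduction}

An ideal $I$ generated by quadrics satisfies the Green--Lazarsfeld property $N_p$ if $\beta_{ij}(I)=0$ for $i<p$ and $j\neq i+2$. (We do not include normality in the definition.) Thus $N_2$ says that $I$ is linearly related. Ene, Herzog and Hibi \cite{EHH} studied this property for convex polyominoes. They also determined the convex polyominoes and the distributive lattices whose ideals have a linear resolution, and obtained essentially the same list in both cases. Greif and McCullough \cite{GM} amended the list of linearly related polyominoes and characterized $N_p$, for every $p$, for the toric ideals of bipartite graphs. Rubei \cite{R} proved in characteristic $0$ that Segre products of projective spaces satisfy $N_3$, and that with three or more factors they do not satisfy $N_4$. Veer \cite{V} showed that a join-meet ideal with $N_4$ has a linear resolution, and obtained partial results on $N_2$ and $N_3$. All these ideals define rings generated by squarefree monomials. Each class was treated by its own methods, and yet in each of them a resolution that is linear for four steps stays linear.

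In this paper we treat all rings generated by squarefree monomials at once. Let $A$ be any set of $0/1$-vectors and $I_A$ its toric ideal. Our main result, Theorem~\ref{main}, says that in characteristic $\neq 3$ the ideal $I_A$ satisfies $N_3$ if and only if $A$ is built from a point by taking pyramids and products. Equivalently, $I_A$ is the join-meet ideal of the lattice of order ideals of a rooted forest. No normality or Gr\"obner basis is assumed; both follow. The theorem also shows that a quadratic $I_A$ can fail $N_3$ only because of a $4$-secant plane or a $5$-secant $3$-plane. Hence the necessary condition for $N_3$ due to Eisenbud, Green, Hulek and Popescu \cite{EGHP} is sufficient for these ideals. As special cases we obtain the classification for Hibi rings, stable set rings and base rings of matroids (Corollary~\ref{classes}).

For $N_4$ the ideal need not even be toric. By Theorem~\ref{gap}, a nonzero prime ideal with $N_4$, homogeneous for a grading in which the variables have distinct $0/1$-degrees, is generated by one quadric or by the $2$-minors of a generic $2\times m$-matrix. This applies, for instance, to every irreducible torus-stable subvariety of a Grassmannian. Together the two theorems describe $N_p$ for all $p\geq 3$ and all $0/1$-polytopes, apart from the sufficiency part for $N_3$ in characteristic $3$. We do not classify $N_2$ in this generality, nor $N_3$ for non-toric primes.

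The papers \cite{EHH,GM} obtain their obstructions by passing to induced subconfigurations, that is, by setting variables equal to zero. We also identify variables with each other. This brings an arbitrary ideal down to at most eight variables, where the theorem of \cite{EGHP} on linear sections applies. The identifications come from the $0/1$-gradings of the ideal. For toric ideals these are Cayley structures, whose relation to lines on the variety was studied by Ito \cite{I} and by Ilten and Zotine \cite{IZ}. In the first section we organize these gradings into a graph and determine how two, three or four of them can interact. The second section contains the classification for $N_3$, and the last section the one for $N_4$.

\section{Slices and linear sections}

Let $K$ be an algebraically closed field. For toric ideals this is no restriction, since Betti numbers do not change under field extension. Let $A\subset\{0,1\}^n$ be nonempty and $S=K[x_a: a\in A]$. An ideal of $S$ is called \emph{$A$-graded} if it is homogeneous for the grading $\deg x_a=(a,1)$. The \emph{toric ideal} $I_A$ is the kernel of the map $x_a\mapsto t^as$. The zero ideal is considered to satisfy $N_p$ for all $p$.

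A graded ideal $I\subset S$ is called \emph{$p$-small} if every linear subspace $\Lambda$ of dimension $\leq p$ which meets $\Proj S/I$ in a finite scheme meets it in a scheme of length at most $\dim\Lambda+1$. We use the following result \cite[Theorem 1.1]{EGHP}.

\begin{Theorem}[Eisenbud--Green--Hulek--Popescu]\label{eghp}
If $\Proj S/I$ satisfies $N_p$, then $I$ is $p$-small.
\end{Theorem}

A \emph{section} of $I$ is the image of $I$ under a surjection from $S$ to a polynomial ring which sends each variable to a variable or to zero. It defines a linear section of $\Proj S/I$. Hence sections of $p$-small ideals are $p$-small.

\begin{Lemma}\label{obstruction}
If $I$ is $3$-small, then no section of $I$ is
\begin{enumerate}
\item[(i)] generated by two coprime quadrics, in a ring with at least three variables, or
\item[(ii)] the edge ideal of a $5$-cycle.
\end{enumerate}
If $I$ is $4$-small, then no section defines a nonempty scheme of codimension $4$ and degree at least $6$.
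\end{Lemma}

\begin{proof}
A nonempty projective scheme of codimension $c$ and degree $e$ meets a general $c$-plane in a finite scheme of length at least $e$. In (i) we have $(c,e)=(2,4)$, and in (ii) we have $(c,e)=(3,5)$.
\end{proof}

\emph{For the rest of this section, $I$ is a $3$-small $A$-graded prime ideal generated by quadrics.} In particular, $I$ contains no monomial and no reducible quadric.

For $U\subset A$, let $\deg_U$ be the grading in which $x_a$ has degree $1$ for $a\in U$ and degree $0$ otherwise. We call $U$ a \emph{slice} if $I$ is homogeneous for $\deg_U$. The sets $\{a\in A: a_i=1\}$ are slices. So are complements of slices, disjoint unions of slices, and differences of nested slices. For $I=I_A$, the slices are the subsets whose indicator function is the restriction of an affine function. From now on a quadric is called \emph{homogeneous} if it is homogeneous for $\deg_U$ for all slices $U$. Such quadrics generate $I$.

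Let $U,V$ be slices and $q\in I$ a homogeneous quadric with $\deg_Uq=\deg_Vq=1$. Each monomial $x_ax_b$ of $q$ is of one of two kinds:
\[
a\in U\cap V,\ b\notin U\cup V\qquad\text{or}\qquad a\in U\setminus V,\ b\in V\setminus U.
\]
Let $q_{UV}$ be the sum of the terms of the first kind. We say that $q$ \emph{links} $U$ and $V$ if $q_{UV}\notin I$. In that case monomials of both kinds occur in $q$. The slices $U$ and $V$ \emph{cross} if some homogeneous quadric of $I$ links them. Crossing slices intersect.

If $U$ and $V$ do not cross, then $U\cap V$ is a slice. Indeed, a homogeneous quadric $q\in I$ with $(\deg_Uq,\deg_Vq)\neq(1,1)$ is homogeneous for $\deg_{U\cap V}$, and in the remaining case the two components $q_{UV}$ and $q-q_{UV}$ belong to $I$.

For a nonempty slice $U$ we set $I|_U=I\cap K[x_a:a\in U]$. This is the section obtained by setting all other variables equal to zero. It is therefore again a $3$-small graded prime ideal generated by quadrics, and $I_A|_U=I_U$. If $V$ is a slice of $I$, then $V\cap U$ is a slice of $I|_U$. If a quadric $q$ with $\deg_Uq=2$ links $V$ and $W$, then $V\cap U$ and $W\cap U$ cross for $I|_U$.

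\medskip
The minimal nonempty slices are called \emph{atoms}. The \emph{crossing graph} $\Gamma$ has the atoms as its vertices, and two atoms are adjacent if they cross. For $a\in A$, let $\MC(a)$ be the set of atoms containing $a$.

\begin{Lemma}\label{atoms}
Every slice is a disjoint union of atoms, and two distinct atoms either cross or are disjoint. The sets $\MC(a)$ are pairwise distinct maximal cliques of $\Gamma$. If $I=I_A$, then $A$ is affinely isomorphic to the set of indicator vectors of the $\MC(a)$.
\end{Lemma}

\begin{proof}
Removing an atom from a slice that contains it leaves a slice. This gives the first assertion. If two distinct atoms do not cross, their intersection is a slice, and hence is empty. It follows that $\MC(a)$ is a clique. If $V$ is an atom with $a\notin V$, then $a$ lies in an atom contained in $A\setminus V$, and this atom does not cross $V$. So the clique $\MC(a)$ is maximal.

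Each coordinate function on $A$ is a sum of indicator functions of atoms. Thus $a$ is a linear function of the indicator vector of $\MC(a)$. For $I=I_A$, this vector is in turn an affine function of $a$.
\end{proof}

Next we normalize the variables. For each pair of slices $U,V$, and each multidegree in which there is a quadric linking them, choose one such quadric $q$. The product of all variables and of the finitely many $q_{UV}$ does not lie in the prime ideal $I$. So it does not vanish at some zero of $I$. After rescaling the variables, this zero is $\one=(1,\ldots,1)$. Then the coefficients of any element of $I$ sum to zero, and the following holds.
\begin{enumerate}
\item[(N)] If $q$ links $U$ and $V$, then there is a homogeneous quadric $\tilde q\in I$ with $\tilde q_{UV}(\one)\neq0$ and $\deg_W\tilde q=\deg_Wq$ for all slices $W$.
\end{enumerate}
For $I=I_A$ no rescaling is needed, because a homogeneous quadric lies in $I_A$ exactly when it vanishes at $\one$.

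Let $U_1,\ldots,U_k$ be slices. The \emph{pattern} of $a\in A$ is the vector $\pi(a)\in\{0,1\}^k$ which records the $U_i$ containing $a$. We denote by $J(U_1,\ldots,U_k)$ the section of $I$ given by $x_a\mapsto z_{\pi(a)}$. Variables of patterns which do not occur simply do not appear in this ideal. The ideal is generated by quadrics which vanish at $\one$ and are homogeneous for $\deg z_\varepsilon=(\varepsilon,1)$. For such a quadric $g$, of degree $1$ in the coordinates $i$ and $j$, let $g_{ij}$ be the sum of the terms containing a variable $z_\varepsilon$ with $\varepsilon_i=\varepsilon_j=1$. By (N), the slices $U_i$ and $U_j$ cross if and only if $J(U_1,\ldots,U_k)$ contains such a $g$ with $g_{ij}(\one)\neq 0$.

The two configurations in the next proof, a pair of squares and a $3\times3$-matrix without a corner, also occur as obstructions in \cite{GM}.

\begin{Lemma}\label{graph}
The graph $\Gamma$ contains neither two disjoint edges nor a path on four vertices as an induced subgraph.
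\end{Lemma}

\begin{proof}
Let $U_1,\ldots,U_4$ be atoms forming such a subgraph, and let $J=J(U_1,\ldots,U_4)$. We write patterns as subsets of $\{1,2,3,4\}$. By Lemma~\ref{atoms} they are cliques.

If the edges are $12$ and $34$, then the only possible generators of $J$ are $z_\emptyset z_{12}-z_1z_2$ and $z_\emptyset z_{34}-z_3z_4$. Both belong to $J$, since both pairs cross. This contradicts Lemma~\ref{obstruction}(i).

If the edges are $12$, $23$ and $34$, then $J$ is generated by some of the binomials
\begin{gather*}
f_1=z_\emptyset z_{12}-z_1z_2,\qquad f_2=z_\emptyset z_{23}-z_2z_3,\qquad f_3=z_\emptyset z_{34}-z_3z_4,\\
g_1=z_3z_{12}-z_1z_{23},\qquad g_3=z_4z_{23}-z_2z_{34}.
\end{gather*}
Since $U_1$ crosses $U_2$, it contains $f_1$ or $g_1$. Similarly it contains $f_3$ or $g_3$. If we set $z_1=z_2=z_{34}=0$, the five binomials become, up to sign, the edges of a $5$-cycle. The same happens if we set $z_4=z_3=z_{12}=0$. The cyclic orders of the edges are, respectively,
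\[
(f_1,g_1,f_3,g_3,f_2)\qquad\text{and}\qquad(f_3,g_3,f_1,g_1,f_2).
\]
If $J$ contains both neighbors of a binomial in one of these orders, then it contains the binomial itself. Otherwise, setting one more variable equal to zero would leave exactly two coprime monomials.

We apply this rule. If $f_1,f_3\in J$, we get $g_1,g_3\in J$ and then $f_2\in J$. If $g_1,g_3\in J$, we get $f_1,f_3\in J$. If $f_1,g_3\in J$, we get $f_2\in J$ and then $f_3\in J$. The case $g_1,f_3\in J$ is symmetric. So $J$ always contains all five binomials, which contradicts Lemma~\ref{obstruction}(ii).
\end{proof}

By a theorem of Seinsche \cite{Se}, a graph with at least two vertices and no induced path on four vertices is disconnected or has a disconnected complement. A disconnected graph without two induced disjoint edges has an isolated vertex. Thus we obtain

\begin{Corollary}\label{split}
Every nonempty induced subgraph of $\Gamma$ has an isolated vertex or a disconnected complement.
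\end{Corollary}

We now consider three slices. Their patterns are vertices of a cube. To each of the six faces of the cube belongs a \emph{face binomial}, the difference of the products of the variables on its two diagonals. A multihomogeneous quadric in the $z_\varepsilon$ which vanishes at $\one$ is either a multiple of a face binomial, or a linear combination of the four \emph{antipodal monomials} $z_\varepsilon z_{(1,1,1)-\varepsilon}$.

\begin{Proposition}\label{triple}
Let $U_1,U_2,U_3$ be pairwise crossing slices and $J=J(U_1,U_2,U_3)$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $J$ contains all six face binomials;
\item[(ii)] $J$ is generated by a single combination $g$ of antipodal monomials, and $g_{ij}(\one)\neq0$ for all $i<j$.
\end{enumerate}
If $I=I_A$, then {\em (i)} holds.
\end{Proposition}

\begin{proof}
Call a face \emph{present} if its binomial lies in $J$. Let $E$ be the space of combinations of antipodal monomials which lie in $J$. Given two opposite faces, called bottom and top, we name their variables $u_1,\ldots,u_4$ and $w_1,\ldots,w_4$ in cyclic order, with $w_i$ above $u_i$. The face binomials are then
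\[
u_1u_3-u_2u_4,\qquad w_1w_3-w_2w_4,\qquad u_iw_{i+1}-u_{i+1}w_i\quad (i \bmod 4).
\]
The antipodal monomials are $u_1w_3$, $u_3w_1$, $u_2w_4$ and $u_4w_2$.

{\em Case 1.} There are two opposite faces, neither of which is present. Take them as bottom and top. The two slices which are not constant on these faces cross. Hence there is $g\in E$ in which the coefficients of $u_1w_3$ and $u_3w_1$ have nonzero sum. The same is then true for the coefficients of $u_2w_4$ and $u_4w_2$.

Suppose that a side face is present. After a rotation we may assume that $u_2w_3-u_3w_2\in J$. Identify $u_2$ with $u_1$ and $w_2$ with $w_1$, and set $u_4=w_4=0$. The resulting section is contained in $(u_1w_3,u_3w_1)$. It contains $u_1w_3-u_3w_1$ and the image of $g$, and these are linearly independent. So it is equal to $(u_1w_3,u_3w_1)$, which contradicts Lemma~\ref{obstruction}(i).

Thus no face is present, and $E$ generates $J$. If $\dim E\geq2$, then $E$ projects onto the span of two of the antipodal monomials. Setting the other four variables equal to zero, we again contradict Lemma~\ref{obstruction}(i). Hence $\dim E=1$. Since all three pairs of slices cross, (ii) holds.

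{\em Case 2.} Each pair of opposite faces contains a present face. Choose one from each pair. These three faces have a common vertex. Suppose that some face is not present, and take it as the top. Then the bottom is present, and we may assume that the two side faces through $u_1$ are present. Setting $u_3=w_1=w_3=0$, we obtain the section
\[
(u_2u_4,\ u_1w_2,\ u_1w_4)+(E'),
\]
where $E'$ is a subspace of the span of $u_2w_4$ and $u_4w_2$. There are four possibilities.
\begin{itemize}
\item If $\dim E'=2$, the section is the edge ideal of a $5$-cycle.
\item If $u_4w_2$ does not occur in $E'$, we set $w_4=0$ and get $(u_2u_4,u_1w_2)$.
\item If $u_2w_4$ does not occur in $E'$, we set $w_2=0$ and get $(u_2u_4,u_1w_4)$.
\item Otherwise $E'$ is spanned by $\lambda u_2w_4+\mu u_4w_2$ with $\lambda\mu\neq0$. We set $u_1=0$ and get two coprime quadrics.
\end{itemize}
Each of them contradicts Lemma~\ref{obstruction}. Hence (i) holds.

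Finally, let $I=I_A$. Then $J$ is generated by differences of monomials, so in (ii) we could take for $g$ the difference of two antipodal monomials. They contain variables $z_\varepsilon$ and $z_\delta$, respectively, such that $\varepsilon$ and $\delta$ agree in two coordinates $i,j$. Then $g_{ij}(\one)=0$, a contradiction.
\end{proof}

The following lemma will be needed in the last section.

\begin{Lemma}\label{disjoint}
Let $U$ and $V$ be disjoint slices which both cross the slice $Z$. Then $U$ and $Z$ are linked by a homogeneous quadric $q\in I$ with $\deg_Uq=\deg_Vq=1$.
\end{Lemma}

\begin{proof}
The variables of $J=J(U,V,Z)$ form a $3\times2$-matrix. Its rows correspond to $U$, $V$ and $R=A\setminus(U\cup V)$, and its columns to $Z$ and $A\setminus Z$. The ideal $J$ is generated by some of the three minors $m_{UV}$, $m_{UR}$, $m_{VR}$. If $m_{UV}\notin J$, the two crossings force $J=(m_{UR},m_{VR})$, which contradicts Lemma~\ref{obstruction}(i). So some homogeneous quadric $q\in I$ maps to $m_{UV}$, and this $q$ has the required properties.
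\end{proof}

\section{Toric ideals with property $N_3$}

The \emph{pyramid} over $A\subset\{0,1\}^n$ is the set $(A\times\{0\})\cup\{(0,1)\}\subset\{0,1\}^{n+1}$. Its toric ideal is the extension of $I_A$ to a ring with one more variable. The toric ring of a \emph{product} $B\times C$ is the Segre product of the toric rings of $B$ and $C$. Two configurations have the same toric ideal, up to the names of the variables, if and only if they are affinely isomorphic.

A \emph{rooted forest} is a finite poset $P$, possibly empty, in which every element is covered by at most one element. For any finite poset $P$, the join-meet ideal of the lattice $\mathcal J(P)$ of order ideals is the toric ideal of the indicator vectors of the order ideals \cite{Hibi}. We can now state the main result.

\begin{Theorem}\label{main}
Let $A\subset\{0,1\}^n$ and $\chara K\neq3$. The following conditions are equivalent:
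\begin{enumerate}
\item[(a)] $I_A$ satisfies $N_3$;
\item[(b)] $I_A$ is generated by quadrics and is $3$-small;
\item[(c)] up to affine isomorphism, $A$ is obtained from a single point by repeatedly taking pyramids and products;
\item[(d)] up to the names of the variables, $I_A$ is the join-meet ideal of $\mathcal J(P)$ for a rooted forest $P$.
\end{enumerate}
The implications {\em (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Leftrightarrow$(d)} hold in every characteristic.
\end{Theorem}

The restriction on the characteristic is necessary. The ideal of $2$-minors of a generic $m\times m'$-matrix satisfies $N_3$, except when $\chara K=3$ and $m,m'\geq5$. See \cite[Theorem 1.2]{GM}, which builds on results of Hashimoto and Kurano.

The implication (b)$\Rightarrow$(c) rests on the following Helly-type property.

\begin{Lemma}\label{helly}
Suppose that $I_A$ is generated by quadrics and is $3$-small. Then any pairwise crossing nonempty slices $U_1,\ldots,U_k$ have a common point.
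\end{Lemma}

\begin{proof}
We use induction on $k$, for all $A$ simultaneously. The assertion is clear for $k\leq2$. Let $k\geq3$ and $i<j<k$. By Proposition~\ref{triple}, the ideal $J(U_i,U_j,U_k)$ contains the binomial of the face on which the last coordinate is $1$. Hence $U_i$ and $U_j$ are linked by a quadric $q$ with $\deg_{U_k}q=2$. So the sets $U_1\cap U_k,\ldots,U_{k-1}\cap U_k$ are pairwise crossing slices of $I_{U_k}$. By the induction hypothesis they have a common point.
\end{proof}

For (c)$\Rightarrow$(a) we need that Segre products preserve $N_3$. For polynomial rings in characteristic $0$ this is Rubei's theorem \cite{R}, and some cases involving Hibi rings are due to Veer \cite{V}. We include a proof by the Kempf--Weyman geometric technique.

\begin{Lemma}\label{segre}
Let $\chara K\neq3$. If the defining ideals of two standard graded $K$-algebras $R'$ and $R''$ satisfy $N_3$, then so does the defining ideal of their Segre product $R$.
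\end{Lemma}

\begin{proof}
Let $G=R'_1$, $H=R''_1$ and $T=\Sym(G\otimes H)$. Consider the graded $T$-modules
\[
M(r,s)=\bigoplus_d\Sym^{d-r}G\otimes\Sym^{d-s}H.
\]
Let $\tau_p(M)$ be the largest degree occurring in $\Tor_p^T(M,K)$. We have $\tau_0(M(r,s))=\max\{r,s\}$. By the result on $2$-minors quoted above, $\tau_p(M(0,0))\leq p+1$ for $p\leq3$. We claim that
\begin{equation}\label{linear}
\tau_p(M(r,0))\leq r+p\qquad\text{for }0\leq p\leq r.
\end{equation}

Let $\PP$ be the projective space with $H^0(\PP,\MO(1))=H$, and $\Omega$ its cotangent bundle. The sheaf $\Sym(G\otimes\MO(1))\otimes\MO(r)$ has no higher cohomology, and its module of sections is $M(r,0)$ with degrees shifted by $r$. Therefore \cite[Theorem 5.1.2]{W} gives
\[
\Tor_p^T(M(r,0),K)_{r+p+e}\cong H^e\Big(\PP,\ \textstyle\bigwedge^{p+e}(G\otimes\Omega(1))\otimes\MO(r)\Big).
\]
The exterior power is a direct sum of tensor products of at most $p+e$ bundles $\Omega^k(k)$. Each $\Omega^k(k)$ is $1$-regular by Bott's formula. Regularity is subadditive for tensor products of vector bundles on $\PP$, so the exterior power is $(p+e)$-regular. Hence the cohomology vanishes for $e\geq1$ and $r\geq p$. This proves \eqref{linear}. The same bound holds for $M(0,r)$.

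Now tensor the minimal free resolutions of $R'$ and $R''$ over $K$, and take the part in which the two degrees agree. This is an acyclic complex of $T$-modules with zeroth homology $R$. Put $r_0=0$ and $r_i=i+1$ for $i\geq1$. For $k\leq3$, the $k$th term of the complex is a direct sum of modules $M(r_i,r_j)$ with $i+j=k$. By the hyperhomology spectral sequence it suffices to show that
\[
\tau_p(M(r_i,r_j))\leq i+j+p+1\qquad\text{whenever }i+j+p\leq3.
\]
For $i=j=0$ this was noted above. If exactly one of $i,j$ is positive, it follows from \eqref{linear}, because $p\leq2\leq r_{i+j}$. For $i=j=1$ it follows from $M(2,2)=M(0,0)(-2)$. For $\{i,j\}=\{1,2\}$ we have $p=0$ and $\tau_0=3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The implication (a)$\Rightarrow$(b) is Theorem~\ref{eghp}.

(b)$\Rightarrow$(c): By Lemma~\ref{helly}, every clique of $\Gamma$ is contained in some $\MC(a)$. So by Lemma~\ref{atoms}, $A$ is affinely isomorphic to the set $Q(\Gamma)$ of indicator vectors of \emph{all} maximal cliques of $\Gamma$.

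We show by induction on the number of vertices that $Q(\Gamma')$ satisfies (c) for every nonempty induced subgraph $\Gamma'$ of $\Gamma$. If $\Gamma'$ has one vertex, then $Q(\Gamma')$ is a point. Otherwise we apply Corollary~\ref{split}. If $v$ is an isolated vertex of $\Gamma'$, then $Q(\Gamma')$ is the pyramid over $Q(\Gamma'-v)$. If the complement of $\Gamma'$ is disconnected, then $\Gamma'$ consists of two nonempty induced subgraphs $\Gamma_1,\Gamma_2$ together with all edges between them. In this case $Q(\Gamma')=Q(\Gamma_1)\times Q(\Gamma_2)$.

(c)$\Leftrightarrow$(d): Rooted forests are the posets obtained from the empty poset by taking disjoint unions and by adjoining a greatest element. On indicator vectors of order ideals, the first operation gives the product. The second gives the pyramid, up to affine isomorphism.

(c)$\Rightarrow$(a): Taking a pyramid does not change the Betti numbers, and products are covered by Lemma~\ref{segre}.
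\end{proof}

Join-meet ideals of distributive lattices have quadratic Gr\"obner bases and define normal Cohen--Macaulay rings \cite{Hibi}. Thus we obtain, in every characteristic,

\begin{Corollary}
If $A\subset\{0,1\}^n$ and $I_A$ satisfies $N_3$, then $S/I_A$ is normal, Cohen--Macaulay and Koszul.
\end{Corollary}

For the familiar classes of toric rings, the theorem takes the following form.

\begin{Corollary}\label{classes}
Let $\chara K\neq3$.
\begin{enumerate}
\item[(1)] The join-meet ideal of $\mathcal J(P)$ satisfies $N_3$ if and only if $P$ is obtained from the empty poset by taking disjoint unions and by adjoining greatest or least elements.
\item[(2)] The toric ideal of the faces of a simplicial complex $\Delta$ satisfies $N_3$ if and only if $\Delta$ is the complex of stable sets of a graph with no induced path or cycle on four vertices.
\item[(3)] The toric ideal of the bases of a matroid satisfies $N_3$ if and only if each connected component has a basis from which all its other bases are obtained by a single exchange.
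\end{enumerate}
\end{Corollary}

\begin{proof}
Let $|A|>1$, and suppose that $I_A$ satisfies $N_3$. By Theorem~\ref{main}, either $A$ is affinely isomorphic to a product of two sets with at least two points each, or some variable $x_a$ occurs in no quadric of $I_A$. An affine $0/1$-function on a product depends on only one factor. So in the first case $A$ is a product with respect to a partition of the coordinates. The poset is then a disjoint union, the complex a join, and the matroid a direct sum. Condition (b) passes to restrictions to slices, so we may argue by induction. It remains to treat the second case, and the converses.

(1) The order ideal $a$ is comparable with all order ideals, so every element of $a$ lies below every element of $P\setminus a$. If neither $a$ nor $P\setminus a$ is a chain, then $I_A$ is the sum of two nonzero ideals in disjoint sets of variables, and is not linearly related. If one of them is a nonempty chain, then $P$ has a least or a greatest element. If $a=\emptyset$, then $P$ has a least element, because two minimal elements would give a quadric involving $x_a$. The case $a=P$ is dual. Conversely, adjoining a least or a greatest element produces a pyramid.

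(2) Every face with at least two elements gives quadrics involving that face, its vertices and the empty face. So either $a$ is an isolated vertex of $\Delta$, or $a=\emptyset$ and all vertices of $\Delta$ are isolated. Hence $\Delta$ is built by taking joins and adding isolated vertices, and conversely such complexes satisfy (c). For the graph these operations are disjoint union and adding a vertex adjacent to all others. By Seinsche's theorem, they produce exactly the graphs in the statement.

(3) We may assume that the matroid is connected. By symmetric exchange, a basis which differs from $a$ in at least two elements gives a quadric involving $x_a$. So all other bases are of the form $a-e+f$. Conversely, suppose this is the case. The pairs $(e,f)$ form a connected bipartite graph. It has no induced path on four vertices, since the unique perfect matching of such a path would give a basis differing from $a$ in two elements. Hence the graph is complete bipartite, and $A$ is a pyramid over a product of two simplices.
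\end{proof}

\section{Prime ideals with linear resolution}

In this section the characteristic is arbitrary, and the ideal need not be toric.

\begin{Theorem}\label{gap}
Let $A\subset\{0,1\}^n$, and let $I\neq0$ be an $A$-graded prime ideal containing no linear form. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $I$ satisfies $N_4$;
\item[(b)] $I$ has a $2$-linear resolution;
\item[(c)] $I$ is generated by one quadric or, after rescaling the variables, by the $2$-minors of a $2\times m$-matrix whose entries are distinct variables.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{transfer}
Let $I$ be a $4$-small $A$-graded prime ideal generated by quadrics, and let $U,V,W$ be pairwise crossing slices. Suppose that $q$ links $U$ and $V$. Then $\deg_Wq=1$, and there is a homogeneous quadric of the same degrees as $q$ which links any two of $U,V,W$.
\end{Lemma}

\begin{proof}
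Suppose first that $J=J(U,V,W)$ contains all six face binomials. The scheme defined by $J$ contains the Segre threefold $\PP^1\times\PP^1\times\PP^1\subset\PP^7$, which has degree $6$. A zero of the face binomials with no vanishing coordinate lies on this threefold. If a coordinate of a zero vanishes, then so do at least two of its three neighbors in the cube. The vanishing coordinates then contain a cycle of the cube, so there are at least four of them. Hence $J$ defines a scheme of codimension $4$ and degree at least $6$, which contradicts Lemma~\ref{obstruction}.

So we are in case (ii) of Proposition~\ref{triple}. Choose $\tilde q$ as in (N). Its image in $J$ is nonzero, and hence is a nonzero multiple of the generator $g$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
The implication (c)$\Rightarrow$(b) follows from the Eagon--Northcott complex, and (b)$\Rightarrow$(a) is trivial.

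Assume (a). By Theorem~\ref{eghp}, $I$ is $4$-small. We may delete the variables which occur in no quadric of $I$. Then $\Gamma$ has no isolated vertex. Indeed, by Lemma~\ref{atoms} an isolated atom would be a single point $\{a\}$, and every homogeneous quadric involving $x_a$ would be divisible by $x_a$. By Corollary~\ref{split}, the complement of $\Gamma$ has connected components $\MB_1,\ldots,\MB_k$ with $k\geq2$. Atoms from different $\MB_i$ cross.

We claim that no two atoms of the same $\MB_i$ cross. Suppose that $V,W\in\MB_1$ do. By Corollary~\ref{split}, some atom $Z\in\MB_1$ is disjoint from all other atoms of $\MB_1$, and in particular from $V$ and $W$. Let $U\in\MB_2$. By Lemma~\ref{disjoint}, $V$ and $U$ are linked by a quadric $q$ with $\deg_Zq=1$. By Lemma~\ref{transfer}, a quadric of the same degrees links $V$ and $W$. It contains a monomial $x_ax_b$ with $a\in V$ and $b\in W$, so its $Z$-degree is $0$. This contradiction proves the claim.

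The complement of an atom of $\MB_i$ is a union of atoms which do not cross it, and these lie in $\MB_i$. So each $\MB_i$ is a partition of $A$. By Lemma~\ref{atoms}, a point of $A$ is determined by the blocks containing it. We distinguish two cases.

{\em Case 1.} Let $k=2$, say $\MB_1=\{U_1,\ldots,U_l\}$ and $\MB_2=\{V_1,\ldots,V_m\}$. Each $U_i\cap V_j$ is a single point, so the variables form an $l\times m$-matrix. With our normalization, every homogeneous quadric of $I$ is a scalar multiple of a $2$-minor of this matrix.

Fix $i\neq i'$ and put $U=U_i\cup U_{i'}$. By Lemma~\ref{disjoint}, every $V_j\cap U$ crosses $U_i$ for the ideal $I|_U$. We apply the same lemma to $I|_U$ and the slices $V_j\cap U$, $V_{j'}\cap U$ and $U_i$. It shows that the minor with rows $i,i'$ and columns $j,j'$ lies in $I$. Thus $I$ is the ideal of all $2$-minors. The $2$-minors of a $3\times3$-matrix define a scheme of codimension $4$ and degree $6$. So $\min\{l,m\}=2$ by Lemma~\ref{obstruction}.

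{\em Case 2.} Let $k\geq3$. The space of quadrics of $I$ is spanned by those nonzero quadrics whose set of monomials is minimal, and these are homogeneous. Let $q$ be one of them, and let $x_ax_b$ and $x_cx_d$ be two of its monomials. In each partition, $c$ lies in the block of $a$ or in the block of $b$. Moreover $c\neq a,b$, since otherwise the two monomials would be equal. So there are $i\neq j$ and blocks $U\in\MB_i$, $V\in\MB_j$ with
\[
a,c\in U,\quad b\notin U,\qquad a\in V,\quad b,c\notin V.
\]
Then $x_ax_b$ occurs in $q_{UV}$ and $x_cx_d$ does not. By minimality, $q_{UV}\notin I$, so $q$ links $U$ and $V$.

By Lemma~\ref{transfer}, $\deg_Wq=1$ for every atom $W$ outside $\MB_i\cup\MB_j$. Fix such a $W$. A quadric of the same degrees as $q$ links $V$ and $W$, so the same lemma shows that $q$ has degree $1$ for every atom of $\MB_i$. By symmetry this also holds for the atoms of $\MB_j$.

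Hence all quadrics of $I$ have degree $1$ for every atom. In a monomial $x_ax_b$ of this degree we have $a\neq b$, and $a$ determines $b$. So the monomials occurring in the quadrics of $I$ are pairwise coprime. If $I$ contained two linearly independent quadrics, its space of quadrics would project onto the span of two of these monomials. Setting all other variables equal to zero would contradict Lemma~\ref{obstruction}(i). Therefore $I$ is principal.
\end{proof}

The hypotheses cannot be dropped. The degree $2$ Veronese rings in at least four variables are toric rings with exponents at most $2$. In characteristic $0$ they satisfy $N_5$ but not $N_6$; see the survey of known results in \cite{R}. The edge ideal of the complement of a cycle of length $p+3$ is $A$-graded but not prime, and it satisfies $N_p$ but not $N_{p+1}$ \cite[Theorem 2.1]{EGHP}.

The Pl\"ucker coordinates have distinct $0/1$-weights for the diagonal torus. Hence we obtain the following corollary, which covers all Schubert, Richardson and positroid varieties in Grassmannians.

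\begin{Corollary}
Let $X\subset\PP(\bigwedge^dK^n)$ be an irreducible variety which is stable under the diagonal torus. If $X$ satisfies $N_4$ in its linear span, then $X$ is a linear space, a quadric hypersurface in its span, or a (possibly trivial) cone over $\PP^1\times\PP^{m-1}$.
\end{Corollary}

Finally, we explain why the lists of extremal Gorenstein ideals in \cite{EHH} are so short. Such an ideal, of height $c\geq2$, is a Gorenstein ideal whose resolution has the shifts $2,3,\ldots,c,c+2$. In particular it satisfies $N_{c-1}$ but not $N_c$.

\begin{Corollary}
An extremal Gorenstein $A$-graded prime ideal has height at most $4$. Up to unused variables, the only extremal Gorenstein toric ideals $I_A$ of height $4$ are the ideal of $2$-minors of a $3\times3$-matrix and the join-meet ideal of the Boolean lattice of rank $3$.
\end{Corollary}

\begin{proof}
The first assertion follows from Theorem~\ref{gap}. If $I_A$ has height $4$, it satisfies $N_3$. By Theorem~\ref{main} we may assume that $A=B\times C$ with $|B|,|C|\geq2$. Then
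\[
4=(|B|-1)(|C|-1)+\height I_B+\height I_C.
\]
If $I_B=I_C=0$, then $I_A$ is the ideal of $2$-minors of a $2\times5$-matrix or of a $3\times3$-matrix, and the former has a linear resolution. Otherwise let, say, $I_B\neq0$. Then $|B|\geq4$, so $B$ is a square and $|C|=2$. Thus $A$ is a cube. Both ideals of the statement are extremal Gorenstein by \cite[Section 3]{EHH}.
\end{proof}

\end{document}
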